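\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\eps}{\epsilon}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\ob}{\operatorname{Ob}}
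\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}

\title[Sheaves on nodal $K3$ fibrations]{Donaldson-Thomas invariants of nodal $K3$ fibrations by a twistor perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of the formulas of Gholampour and Sheshmani that compute the Donaldson-Thomas invariants of sheaves on the fibers of a $K3$ fibration from its Noether-Lefschetz numbers. The nodal fibers are handled by one local deformation, with no conifold transition or degeneration formula. Moving the periods in the direction of the polarization pushes every sheaf off the singular fiber, and what remains is a finite union of Hilbert schemes of smooth $K3$ surfaces.
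\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
S-duality predicts that virtual counts of 2-dimensional sheaves on a threefold are coefficients of modular forms. Gholampour and Sheshmani \cite{GS18} proved this for rank 1 sheaves on the fibers of a nodal $K3$ fibration. Most of their work goes into the singular fibers. They pass to a smooth fibration by a double cover and a conifold transition, and follow the invariants through several degenerations. For that they need moduli of stable sheaves on expanded degenerations, and a degeneration formula for these spaces.

Two later approaches are known to us. The derivation in \cite{BCD17} concerns Calabi-Yau threefolds, and rests on wall-crossing and the Gromov-Witten/stable pairs correspondence. Sheshmani \cite[Theorem D]{She26} treats a very general pencil of quartics by evaluating the Behrend function at all torus fixed points of the punctual Hilbert schemes of a node.

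Here the sheaves on a nodal fiber are never counted. We deform a neighborhood of that fiber so that none of them survives, and count the sheaves that appear on the nearby smooth fibers. Using a twistor deformation to destroy algebraic classes is an idea familiar from the work of Bryan and Leung \cite{BL00}, and the period map is perturbed near \emph{smooth} fibers in \cite{MP13,GS18}. The new step is to do this at a nodal fiber.

\subsection{Moduli spaces of sheaves on the fibers}
Let $\pi:X\to C$ be a morphism from a nonsingular complex projective threefold onto a nonsingular curve, all of whose fibers are $K3$ surfaces with at worst nodes. Let $F$ be the fiber class, $L$ a polarization, and $\ell=F\cdot L^2$. We have $\omega_{X/C}=\pi^*\lambda$ for a line bundle $\lambda$ on $C$, and we put $\kk=\deg\lambda$. Fix
\begin{equation}\label{ch}
\ch=(0,rF,\gamma,\ch_3),\qquad r>0,\quad \ch_3\in\Z,
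\end{equation}
such that no sheaf with this Chern character is strictly Gieseker semistable. For $r=1$ this is automatic. The moduli space $\M$ of stable sheaves carries Thomas's perfect obstruction theory \cite{Tho00,HT10}, with tangent spaces $\Ext^1_X(\F,\F)$ and an obstruction sheaf $\ob$ with fibers $\Ext^2_X(\F,\F)$. Its virtual dimension is 0, and $DT(X,\ch)=\deg[\M]^{vir}$.

Write $e_n=e(\hilb^n(K3))$, with $e_n=0$ for $n<0$. By \cite{Got90},
\begin{equation}\label{gottsche}
\sum_n e_nq^{n-1}=\frac1{\Delta(q)},\qquad \Delta(q)=q\prod_{n\ge1}(1-q^n)^{24}.
\end{equation}

\subsection{Noether-Lefschetz numbers}
Suppose that $\pi$ is smooth. In this subsection $X$ need not be projective, and $L$ need only be nef and big on the fibers. Near $p\in C$, a generator of $\lambda$ is a holomorphic family of classes $\sigma(t)\in H^2(X_p,\CC)$. A class $\beta\in H^2(X_p,\Z)$ has type $(1,1)$ on $X_t$ exactly when its \emph{period}
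$$\phi_\beta(t)=\beta\cdot\sigma(t)$$
vanishes. Call $\beta$ \emph{persistent} if $\phi_\beta\equiv0$. Let $m_p(\beta)=\ord_p\phi_\beta$ if $\beta$ is not persistent, and $m_p(\beta)=0$ if it is. The divisor $\beta^\perp$ in the period domain is cut out by a section of the dual of the Hodge bundle. Hence the intersection numbers of \cite{MP13} are
\begin{equation}\label{NL}
NL^\pi_{h,\gamma}=\sum_{p\in C}\sum_\beta m_p(\beta)-\kk\cdot\#\{\text{persistent }\beta\ne0\text{ on one fiber}\},
\end{equation}
where $\beta$ runs over the classes with $\beta^2=2h-2$ whose pushforward to $X$ is $\gamma$. Replacing the last condition by $\beta\cdot L=d$ defines $NL^\pi_{h,d}$. With $v_d$ the standard basis of $\CC[\Z/\ell\Z]$, put
$$\Phi^\pi(q)=\sum_{d=0}^{\ell-1}\sum_{h\in\Z}NL^\pi_{h,d}\,q^{1+d^2/2\ell-h}\,v_d .$$
As in \cite{GS18}, the class $\beta=0$ is left out of \eqref{NL}. Restoring it gives $\Phi^\pi(q)-\kk v_0$, which is a vector valued modular form of weight $21/2$ \cite{KM90,Bor99,MP13}.

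\subsection{Main results}
We prove the two main theorems of \cite{GS18}. In the first, $X$ may be projective only locally over $C$. As in that paper, $\M$ is then glued from the local moduli spaces.

\begin{theorem}\label{thm:smooth}
If $\pi$ is smooth, then for every $\ch$ as in \eqref{ch},
$$DT(X,\ch)=\sum_{h\in\Z}e_{h-r\ch_3-r^2}\,NL^\pi_{h,\gamma}-\kk\,\delta_{0,\gamma}\,e_{1-r\ch_3-r^2}.$$
\end{theorem}

The proof, in Section \ref{sec:smooth}, is a condensed form of the one in \cite{GS18}, which in turn follows \cite{MP13}.

Now allow singular fibers, each with any number of nodes, and take $r=1$. Let $DT(d,c)$ be the sum of the invariants $DT(X,\ch)$ over all $\ch$ with Hilbert polynomial $\ell m^2/2+dm+c$, and let
$$Z(X,q)=\frac{\kk v_0}{\Delta(q)}+\sum_{d=0}^{\ell-1}\sum_{c\in\Z}DT(d,c)\,q^{1+d^2/2\ell-c}\,v_d .$$
Choose a double cover $\tC\to C$ whose branch locus contains the critical values of $\pi$. An analytic small resolution of $X\times_C\tC$ is a smooth $K3$ fibration $\tpi:\tX\to\tC$. We equip it with the pullback of $L$. Its Hodge bundle has degree $2\kk$.

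\begin{theorem}\label{thm:nodal}
We have
$$Z(X,q)=\frac{\Phi^{\tpi}(q)}{2\Delta(q)}.$$
In particular the generating series of the $DT(d,c)$, which equals $(\Phi^{\tpi}-2\kk v_0)/2\Delta$, is a weakly holomorphic vector valued modular form of weight $-3/2$.
\end{theorem}

This is proved in Section \ref{sec:nodal}. We need the deformation invariance of virtual degrees for a noncompact analytic family, and Appendix \ref{sec:app} proves it in that form.

\section{$K3$ fibrations over curves}

Since $F^2=0$ and stable sheaves are simple, each sheaf in $\M$ is set-theoretically supported on one fiber. This remains true scheme-theoretically and in families.

\begin{lemma}\label{lem:support}
Let $\FF$ be a flat family of simple sheaves supported on fibers of $\pi$, with base $B$. There is a morphism $\rho:B\to C$ such that $\FF=i_*\GG$, where $i:X\times_CB\hookrightarrow X\times B$. Thus $\M$ is the relative moduli space of $X/C$.
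\end{lemma}
\begin{proof}
Locally on $B$, every endomorphism of a flat family of simple sheaves is multiplication by a function on $B$. Apply this to multiplication by a local coordinate of $C$.
\end{proof}

The same proof applies to complex spaces, and when the threefold varies with the point of $B$.

\subsection{Smooth $K3$ fibrations}\label{sec:smooth}
We use two known facts about a smooth $K3$ surface $S$.

\begin{enumerate}
\item[(K1)] Let $\G$ be a simple torsion-free sheaf on $S$ with $c_1(\G)=\beta$. The trace $\Ext^2_S(\G,\G)\to H^2(\OO_S)$ is an isomorphism, and it takes obstructions to deforming $\G$ along with $S$ to the obstructions for $\det\G$ \cite{Muk84,Art89,HT10}. By the exponential sequence, the latter are given by the period of $\beta$, up to a universal nonzero constant. So for a family of smooth $K3$ surfaces over a polydisc, the relative moduli space near $\G$ is smooth over the possibly nonreduced subspace $\{\phi_\beta=0\}$.\footnote{On nonalgebraic surfaces we need only rank 1. There (K1) also follows from the decomposition $\G=I_Z\otimes\det\G$, valid in families, and the smoothness of the relative Douady space of points.}

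\item[(K2)] Let $S$ be polarized, and let $v=(r,\beta,\ch_3+r)$ with $\beta\in\Pic(S)$ be a Mukai vector with no strictly semistable sheaves. Then the moduli space $\M(S,v)$ has Euler characteristic $e_{n(\beta)}$, where
$$n(\beta)=v^2/2+1=\beta^2/2+1-r\ch_3-r^2.$$
For $r=1$ it is $\hilb^{n(\beta)}(S)$. For $r>1$ see \cite[Theorem 8.1]{Yos01}.\footnote{There $v$ is primitive and the polarization is general. The second assumption is removed by \cite[Theorem 6.24]{Joy08}. If $v=mv'$ with $m>1$ and $v'$ primitive, there is no semistable sheaf of class $v'$. The same two results then give $v'^2<-2$, and both sides vanish.}
\end{enumerate}

Over the smooth fibers of $\pi$, (K1) shows that $\M$ has two kinds of connected components. We name them as in \cite{GS18}. Persistent classes give components of \emph{type I}, which are smooth over $C$. A class $\beta$ on $X_p$ with $m=m_p(\beta)>0$ gives a component of \emph{type II}, which is smooth over $\Spec\CC[t]/t^m$ with fiber $\M(X_p,v)$. In both cases let $\cT$ be the relative tangent bundle.

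\begin{lemma}\label{lem:types}
\begin{enumerate}
\item[i)] On a type I component there is an exact sequence
$$0\to\rho^*\lambda^{-1}\xrightarrow{\ \iota\ }\ob\to\cT\otimes\rho^*T_C\to0,$$
where $\iota$ is the pushforward $\Ext^2_S(\G,\G)\to\Ext^2_X(i_*\G,i_*\G)$.
\item[ii)] A type II component has virtual degree $m\,e_{n(\beta)}$. If $m=1$, then $\ob\cong\cT$ on it.
\end{enumerate}
\end{lemma}
\begin{proof}
As $i$ embeds a Cartier divisor, there is an exact triangle $\GG\otimes\rho^*\omega_C[1]\to Li^*i_*\GG\to\GG$. The relative Ext sheaves of $\GG$ along the surfaces are $\OO$, $\cT$ and $\rho^*\lambda^{-1}$. Mapping the triangle to $\GG$ and using adjunction gives, for the relative Ext sheaves along $X$,
$$0\to\cT\to\sExt^1(\FF,\FF)\to\rho^*T_C\xrightarrow{\ \partial\ }\rho^*\lambda^{-1}\xrightarrow{\ \iota\ }\ob\to\cT\otimes\rho^*T_C\to0,$$
and the same sequence at each point. Comparing tangent spaces, $\partial$ is zero in type I, and is an isomorphism in type II with $m=1$.

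A type II component is a local complete intersection. Its virtual class is therefore the Euler class of the excess bundle, whose class in $K$-theory is the tangent complex minus the virtual tangent complex. The first has class $[\cT]$. The second has class 0 by the triangle, because line bundles from $C$ are trivial on the component. So the degree is $m\,e(\M(X_p,v))$, and (K2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
On a type I component the virtual class is
$$c_{top}(\ob)=-\rho^*c_1(\lambda)\cdot c_{top}(\cT).$$
Its degree is $-\kk$ times the Euler characteristic of a fiber over $C$. Adding all the components,
$$DT(X,\ch)=\sum_{p\in C}\sum_\beta m_p(\beta)\,e_{n(\beta)}-\kk\sum_{\beta\text{ persistent}}e_{n(\beta)},$$
where $\beta$ pushes forward to $\gamma$. Group the classes $\beta\ne0$ by their squares and use \eqref{NL}. The class $\beta=0$ gives the last term of the theorem.
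\end{proof}

\subsection{Nodal $K3$ fibrations}\label{sec:nodal}
From now on $\M$ parametrizes all rank 1 torsion-free sheaves on the fibers with Hilbert polynomial $\ell m^2/2+dm+c$. Thus $n(\beta)=\beta^2/2+2-c$. \emph{We assume $d\ne0$} until the last paragraph of the proof.

Recall how the virtual degree localizes \cite{BF97,LT98}. A surjection from a vector bundle $W$ onto $\ob$ determines a cone $\fC\subset W$, invariant under translation by the kernel. Then $DT(d,c)$ is the intersection number of $\fC$ with any continuous section of $W$. Whether that section meets $\fC$ at a point depends only on its image $\xi$ in $\ob$. If $\xi$ is given on an open subset of $\M$ and meets $\fC$ in a compact set, we write $\fC\cdot\xi$ for the local intersection number.

Fix a nodal fiber $X_0$ and a small disc $D\subset C$ around $0$, with coordinate $t$. Let $\tD\subset\tC$ be its preimage, with coordinate $s=\sqrt t$. The surface $S=\tX_0$ is the minimal resolution of $X_0$. Let $E_i\subset S$ be the exceptional curves. Fix a class $\tau\neq 0$ of type $(0,2)$ on $S$, and scale the period $\sigma(s)\in H^2(S,\CC)$ of $\tX_s$ so that $\sigma(s)\cdot\tau=1$. By the Picard-Lefschetz formula, $\sigma(-s)=w\sigma(s)$, where $w$ is the product of the reflections in the $E_i$. Note that $w$ fixes $L$ and $\tau$, and that $\sigma$ descends to a generator of $\lambda$ over $D$.

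For $\eps$ in a small disc $T$, put
\begin{equation}\label{twistor}
\sigma(s,\eps)=\sigma(s)+\eps L-\tfrac12\ell\eps^2\tau .
\end{equation}
This class has square zero, so it is a $K3$ period. For $s=0$ it describes the twistor line of $L$. For $\beta\in\Pic(S)$ we have $\beta\cdot\tau=0$, and so
\begin{equation}\label{period}
\beta\cdot\sigma(s,\eps)=\phi_\beta(s)+(\beta\cdot L)\,\eps .
\end{equation}

To realize these periods we use the theorem of Burns and Wahl (\cite[Theorem 2.6, Remark 2.7]{BW74}; see also \cite[Sections 1, 2]{Mar10}). Identify the Kuranishi space $\Def(S)$ with an open subset of the period domain. The theorem says that $\Def(X_0)$ is its quotient by the reflections in the $E_i$. The pullback to $\Def(S)$ of the universal deformation of $X_0$ has singular fibers exactly over the hyperplanes $E_i^\perp$, and the universal deformation of $S$ is a simultaneous minimal resolution of it.

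Since $\sigma(-s,\eps)=w\sigma(s,\eps)$, formula \eqref{twistor} descends to a map $D\times T\to\Def(X_0)$. We obtain a proper flat family
$$\cX\to D\times T$$
that equals $X|_D$ for $\eps=0$ and has a simultaneous resolution over $\tD\times T$ with periods \eqref{twistor}. By \eqref{period} for $\beta=E_i$, its singular fibers are those over $t=0$. We shrink $D$ and $T$ whenever convenient. In particular the threefolds $\cX_\eps$ are nonsingular, because $X$ is.

For a proper flat map of complex spaces, the simple sheaves on the fibers have a moduli space with local universal families \cite[Theorem 6.4]{KO89}. For $\cX\to D\times T$, consider the open subspace of rank 1 torsion-free sheaves. It is Hausdorff: by semicontinuity two inseparable sheaves have nonzero maps in both directions, and these are injective, so their composite is a nonzero scalar. The fiber $\M_0$ of $\M$ over $0\in D$ is compact, and is open in the fiber of this space over $(0,0)$. After shrinking, it therefore has an open and closed neighborhood $\N$ that is proper over $D\times T$ and satisfies $\N|_{\eps=0}=\M|_D$.

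By the Hodge index theorem, the set
$$\mathrm B=\{\beta\in\Pic(S)\ :\ \beta\cdot L=d,\ n(\beta)\ge0\}$$
is finite.

\begin{lemma}\label{lem:N}
For small $D$ and $T$ the following hold.
\begin{enumerate}
\item[i)] $\N$ has no point with $t=0$ and $\eps\ne0$.
\item[ii)] For $s\ne0$, the fiber of $\N$ over $(s^2,\eps)$ has one component for each $\beta\in\mathrm B$ with
\begin{equation}\label{equation}
\phi_\beta(s)+d\eps=0 ,
\end{equation}
and no others. This component is the Hilbert scheme of all sheaves $I_Z\otimes\OO(\beta)$ with $Z$ of length $n(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By properness, we need only consider the finitely many irreducible components $Y$ of $\N\times_D\tD$ that meet $\M_0$. Choose an arc in $Y$ starting in $\M_0$, on which each of $s$ and $\eps$ vanishes identically only if it does so on $Y$. The resolved surfaces over this arc form a nonsingular threefold. Pull the universal sheaf back to it and take the double dual. The result is reflexive of rank 1, hence a line bundle. Let $\beta\in\Pic(S)$ be its class. On $S$ it agrees with a sheaf from $\M_0$ outside the $E_i$ and a finite set. A general curve in a large multiple of $L$ avoids these, so $\beta\cdot L=d$. By \eqref{period}, equation \eqref{equation} holds along the arc.

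If $s\equiv0$ on $Y$, then $d\ne0$ forces $\eps\equiv0$. This proves i). Otherwise $Y\setminus\{s=0\}$ is connected, so all of its sheaves have $c_1=\beta$ and $\chi=c$. They are therefore among those listed in ii).

Conversely, let $\beta\in\mathrm B$. Over the disc $\eps=-\phi_\beta(s)/d$, the resolved family carries a line bundle of class $\beta$. Push it down to the unresolved family, a normal threefold, and take the double dual. This sheaf satisfies Serre's condition $S_2$, so it is flat over the disc with torsion-free fibers. Multiply it by the ideal of $n(\beta)$ disjoint sections that miss the nodes. The member at $s=0$ has degree $d$ and $\chi=c$, so it lies in $\M_0$. For small $s$, then, $\N$ meets the Hilbert scheme in ii). It contains all of it, since $\N$ is open and closed and the Hilbert scheme is connected.
\end{proof}

By Lemma \ref{lem:support}, the fiber $\N_\eps$ of $\N$ over $\eps\in T$ is a moduli space of sheaves on the threefold $\cX_\eps$. We again write $\ob$ for its spaces $\Ext^2$. For $\F\in\M|_D$, let $\theta(\F)\in\Ext^2_X(\F,\F)$ be the obstruction to extending $\F$ to first order in $\eps$. The following is the form of deformation invariance proved in Appendix \ref{sec:app}.

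\begin{prop}\label{prop:conservation}
Suppose that $\N\to T$ is smooth over $T\setminus0$, and that $\eps=0$ in $\OO_\N$ outside a closed subset $K$ that is proper over $T$. Then $\theta$ meets $\fC$ in a compact set, and for small $\eps\ne0$
$$\fC\cdot\theta=\int_{\N_\eps}c_{top}(\ob).$$
\end{prop}

\begin{prop}\label{prop:local}
There is a nowhere vanishing section $b$ of $\lambda^{-1}|_D$ such that $\theta=\iota(\rho^*b)$ over $D\setminus0$. Moreover,
$$\fC\cdot\theta=\frac12\sum_{\beta\in\mathrm B}m_0(\beta)\,e_{n(\beta)},$$
where $m_0(\beta)$ is computed for $\tpi$, that is, in the coordinate $s$.
\end{prop}
\begin{proof}
Let $\F=i_*\G$ lie on a smooth fiber. Then $\theta(\F)$ is the pushforward of the obstruction to extending $\G$ in the direction $\eps$ with $t$ fixed. Indeed, both are the extension class of the truncation in degrees $-1,0$ of $\G\otimes^L_{\CC[\eps]/\eps^2}\CC$. By Lemma \ref{lem:N} and \eqref{period}, the $\eps$-derivative of the period of $c_1(\G)$ is $d$. So (K1) gives the first claim, with $b$ a nonzero constant times $\sigma^{-1}$.

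Shrink $D$ so that, for each nonpersistent $\beta\in\mathrm B$, neither $\phi_\beta$ nor $\phi'_\beta$ has a zero other than $s=0$ in the closure of $\tD$. Then shrink $T$. For such $\beta$ and $\eps\ne0$, equation \eqref{equation} now has exactly $m_0(\beta)$ solutions $s$. They are simple and nonzero, and they lie over a fixed closed disc $D'\subset D$. For persistent $\beta$, equation \eqref{equation} reads $\eps=0$. By Lemma \ref{lem:N} and (K1), the hypotheses of Proposition \ref{prop:conservation} hold with $K=\rho^{-1}(D')$.

For $\eps\ne0$, the space $\N_\eps$ is a disjoint union of Hilbert schemes of smooth $K3$ surfaces, each of type II with $m=1$. So $\fC\cdot\theta=e(\N_\eps)$ by Lemma \ref{lem:types}. Each of these Hilbert schemes arises from exactly two solutions $(s,\beta)$ of \eqref{equation}, one for each square root of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
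Apply Proposition \ref{prop:local} at each nodal fiber. After shrinking the discs slightly, extend the sections $b$ to a $C^\infty$ section of $\lambda^{-1}$ on $C$. We may assume that its zeros are nondegenerate and avoid the images of the type II components. Their signed number is $-\kk$. Let $\xi$ be the section of $\ob$ that equals $\theta$ over the discs and $\iota(\rho^*b)$ over the smooth fibers. It meets $\fC$ in three kinds of places.
\begin{itemize}
\item A nodal fiber contributes the number in Proposition \ref{prop:local}.
\item A type II component over a smooth fiber $X_p$ contributes $m_p(\beta)e_{n(\beta)}$. Here $m_p(\beta)$ is half the sum of the multiplicities of $\beta$ at the points of $\tC$ above $p$.
\item A zero $p$ of $b$ contributes its sign times $e(\rho^{-1}(p))$, by Lemma \ref{lem:types} i).
\end{itemize}
Adding these gives
\begin{equation}\label{total}
2DT(d,c)=\sum_{p\in\tC}\ \sum_{\beta\cdot L=d}m_p(\beta)\,e_{n(\beta)}-2\kk\sum_{\substack{\beta\cdot L=d\\ \text{persistent}}}e_{n(\beta)}.
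\end{equation}

Tensoring with $L$ replaces $(d,c,\beta)$ by $(d+\ell,\,c+d+\ell/2,\,\beta+L)$ and preserves $DT$, $\phi_\beta$ and $n(\beta)$. So \eqref{total} holds for $d=0$ as well. By \eqref{NL} it says
$$2DT(d,c)=\sum_{h\in\Z}e_{h+1-c}\,NL^{\tpi}_{h,d}-2\kk\,\delta_{0,d}\,e_{2-c}.$$
Multiply by $q^{1+d^2/2\ell-c}v_d$, sum over $c$ and $0\le d<\ell$, and use \eqref{gottsche}.
\end{proof}

\begin{remark}
Suppose that $X_0$ has one node and $\Pic(S)=\Z L\oplus\Z E_1$. For the sheaves $I_Z\otimes L$ with $Z$ of length $n$, the classes $L+jE_1$ give $\fC\cdot\theta=\sum_{j\ge1}e_{n-j^2}$. This agrees with the correction $\sum_{j\ge1}q^{j^2}$ found from the Behrend function in \cite[Theorem D]{She26}.
\end{remark}

\appendix
\section{Deformation invariance of the local virtual degree}\label{sec:app}

We prove Proposition \ref{prop:conservation}. The argument is the usual one. We place cones in the obstruction sheaf as in \cite{LT98,CL11}, and compare two limits by the canonical rational equivalence of \cite{Kre99}. For virtual classes of complex spaces in general, see \cite[Appendix A]{Par23}.

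\subsection*{Charts}
The canonical bundle of $\cX_\eps$ is trivial, and our sheaves have compact support. By Serre duality, $\dim\Ext^1=\dim\Ext^2$ and $\dim\Ext^3=1$ at every point of $\N$.

Near a point $x$, embed $\N$ in $U\times T$ with ideal $J$, where $U\subset\CC^n$ is open and $n=\dim\Ext^1$ at $x$. By Grauert's theorem, the relative Ext groups of the universal sheaf $\FF$ are computed, with any coefficients, by a finite complex $P^\bullet$ of free $\OO_\N$-modules. Take it minimal at $x$, so that $P^2=\OO_\N^{\,n}$ and $P^3=\OO_\N$. The obstruction to extending $\FF$ over $\OO/J^2$ lies in $H^2(P^\bullet\otimes J/J^2)$ \cite[IV.3.1]{Ill71}. Represent it by a map $f:U\times T\to\CC^n$ with components in $J$. Then $\FF$ extends over $\OO/((f)+J^2)$, so the projection of this ring to $\OO/J$ has a section. The section is surjective because the embedding is minimal. Hence $J=(f)$ by Nakayama's lemma.

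The map $P^2\to P^3$ vanishes at every point. So on the reduction of $\N$ the spaces $\Ext^2$ are the fibers of a coherent sheaf $\ob$, and we have a surjection $\pr:\OO^n\to\ob$. Functoriality of obstruction classes gives:
\begin{itemize}
\item[$(*)$] If $A'\to A$ is a small extension of Artin rings and $g:\Spec A'\to U\times T$ maps $\Spec A$ into $\N$, then $\pr(f\circ g)$ is the obstruction to extending the sheaf from $A$ to $A'$.
\end{itemize}
Split extensions show that $\ker\pr$ contains the image of the derivative $d_Uf$ at each point, and the two are equal because $\dim\Ext^1=\dim\Ext^2$. Also $\theta=\pr(\partial f/\partial\eps)$. The virtual cone is determined by the obstruction classes \cite[Section 2]{CL11}, so in this chart $\fC$ is the normal cone of $\{f(\cdot,0)=0\}$. That is, it is the limit of the graphs of $f(\cdot,0)/\delta$ as $\delta\to0$.

\subsection*{Cycles and their degrees}
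By a \emph{cycle in $\ob$} we mean an $n$-dimensional analytic cycle in $\N\times\CC^n$ for each chart, invariant under $\ker\pr$, such that on overlaps the components have the same images in $\ob$ and the same multiplicities. Near the compact set $K\cap\{\eps=0\}$, a partition of unity combines finitely many maps $\pr$ into a surjection onto $\ob$ from a topological vector bundle $W$. Near the center of any chart, this factors through a surjection $W\to\CC^n$. So the preimage in $W$ of a cycle in $\ob$ is locally the product of an analytic cycle and a vector space, and it has a Borel-Moore fundamental class.

If the cycle meets the zero section in a compact set, we call the intersection number its \emph{degree}. Comparing two bundles with their direct sum shows that it does not depend on $W$. It is constant in a connected analytic family of cycles whose intersection with the zero section is proper over the parameter. Since $\fC=-\fC$, the number $\fC\cdot\theta$ is the degree of the translate $\fC+\theta$.

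\begin{proof}[Proof of Proposition \ref{prop:conservation}]
In a chart, let $G\subset U\times T\times\CC\times\CC^n$ be the closure of
$$\{(u,\eps,\eta,v)\ :\ \eps\eta\ne0,\quad v=f(u,\eps)/\eps\eta\}.$$
The divisor $\partial G=\{\eps\eta=0\}$ lies over $\N$, and maps to $\ob$ by $\pr(v)$.

We first check that this is independent of the chart. The space $G$ is the analytic spectrum of $\OO[J/\eps\eta]$, so it depends only on the embedding of $\N$. Appending the same new coordinates to $U$ and to $f$ multiplies $G$ by a vector space, and after doing so any two embeddings are locally isomorphic. Each point of $\partial G$ is the origin of an arc in $G$, with parameter $z$, on which $\eps\eta\not\equiv0$. By $(*)$, its image in $\ob$ is the obstruction class for $\CC\{z\}/(z\eps\eta)\to\CC\{z\}/(\eps\eta)$, which does not involve $f$. Finally, for $a\in\CC^n$ the flow $u\mapsto u+\eps\eta a$ acts on $G$ near $\partial G$. It fixes $\eps$ and $\eta$, and translates $\partial G$ by $d_Uf(a)$. Hence the cycles built below from $G$, $\eps$ and $\eta$ are cycles in $\ob$.

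Outside $K$ we can write $\eps=\sum a_jf_j$ locally, and then $1=\eta\sum a_jv_j$ on $G$. So the parts of $\partial G$ where $\eta=0$ or $v=0$ lie over $K$. This gives all the compactness needed below.

For each prime divisor $Y$ over $\partial G$ in the normalization of $G$, let $h_Y$ be the restriction to $Y$ of $\eps^{\ord_Y\eta}/\eta^{\ord_Y\eps}$. Then
\begin{equation}\label{tame}
\sum_Y\operatorname{div}(h_Y)=0 .
\end{equation}
This is the reciprocity law for the tame symbol in a 2-dimensional Noetherian local domain \cite{Sta}, applied to localizations of the analytic local rings. Push \eqref{tame} forward to $G$, and split the sum into three parts.

The divisors $Y$ with $\ord_Y\eps=0$ make up the closure of $\{\eta=0,\ \eps\ne0\}$. As $\N$ is smooth over $T\setminus0$, the fiber of this divisor over $\eps\neq0$ is the normal bundle $\operatorname{im}d_Uf=\ker\pr$ of $\N_\eps$. This is the zero section of $\ob|_{\N_\eps}$. These terms add up to its limit as $\eps\to0$, which has degree $\int_{\N_\eps}c_{top}(\ob)$.

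The divisors $Y$ with $\ord_Y\eta=0$ make up the closure of $\{\eps=0,\ \eta\ne0\}$. Since
$$\frac{f(u,\eps)}{\eps\eta}=\frac{f(u,0)}{\eps\eta}+\frac1\eta\cdot\frac{f(u,\eps)-f(u,0)}{\eps},$$
the fiber of this divisor over $\eta\neq0$ is $\fC+\theta/\eta$. These terms add up to minus its limit as $\eta\to0$, and so have degree $-\fC\cdot\theta$.

The remaining $Y$ lie over the compact set $K\cap\{\eps=0\}$. The level sets of the nonconstant $h_Y$ form a family of cycles over $\mathbb P^1$, so these terms have degree 0. Taking degrees in \eqref{tame} proves the proposition.
\end{proof}

\end{document}
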